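\documentclass[oneside,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\setlist[enumerate,1]{label={\arabic*)}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hl}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\cA}{\mathcal A}
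\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}

\begin{document}
\title{A short proof of Tannaka's reconstruction for stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tonini proved that a quasi-compact fpqc stack with quasi-affine diagonal is
the stack of fiber functors on any generating monoidal category of vector
bundles with duals. We give a short proof of this theorem. It does not
reconstruct quasi-coherent sheaves from vector bundles, and it does not
first show that the diagonal is affine. Both steps are replaced by the fact
that two dense open subsets of a non-empty scheme meet. We also give a direct
proof of Tonini's companion theorem that stacks of fiber functors have the
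resolution property.
\end{abstract}

\maketitle

\section*{Introduction}

An affine gerbe over a field can be recovered from its vector bundles: its
points are the fiber functors on that tensor category. In \cite{Ton20} Tonini
extended this statement from gerbes to a large class of stacks. The purpose of
this paper is to give an elementary proof of his result.

Let $R$ be a commutative ring and $\cX$ a category fibered in groupoids over
affine $R$-schemes. Assume that $\cX$ is \emph{quasi-compact}, that is, it has
an \emph{atlas}: a representable fpqc covering $U\to\cX$ by an affine scheme.
Let $\cC\subseteq\Vect(\cX)$ be a full monoidal subcategory closed under duals.
A \emph{test sequence} is an exact sequence
\[
\cE'\to\cE\to0\qquad\text{or}\qquad\cE''\to\cE'\to\cE\to0
\]
in $\QCoh(\cX)$ whose terms are finite direct sums of objects of $\cC$. By a
\emph{tensor functor} we mean an $R$-linear, symmetric, strong monoidal
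functor. A \emph{fiber functor} over a fibered category $\cY$ is a tensor
functor $\Gamma\colon\cC\to\Vect(\cY)$ which keeps test sequences exact. Fiber
functors and monoidal transformations form a category $\Fib_{\cX,\cC}(\cY)$.
Letting $\cY$ run through affine schemes we get a fibered category
$\Fib_{\cX,\cC}$ and a map
\[
\cP\colon\cX\to\Fib_{\cX,\cC},\qquad x\longmapsto x^*|_{\cC}.
\]
We say that $\cC$ \emph{generates} $\QCoh(\cX)$ when every quasi-coherent sheaf
receives an epimorphism from a direct sum of objects of $\cC$.

\begin{mainthm}[{\cite[Theorem 3.2, Corollary 3.3]{Ton20}}]\label{A}
Let $\cX$ be a quasi-compact fpqc stack over $R$ with quasi-affine diagonal.
Suppose that the full monoidal subcategory $\cC\subseteq\Vect(\cX)$ is closed
under duals and generates $\QCoh(\cX)$. Then $\cP$ is an equivalence. Moreover,
for every category $\cY$ fibered in groupoids over $R$, pullback gives an
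equivalence $\Hom(\cY,\cX)\to\Fib_{\cX,\cC}(\cY)$.
\end{mainthm}

We know of two earlier routes to Theorem \ref{A}. Both start by proving that
the diagonal of $\cX$ is affine. For algebraic stacks this is due to Totaro
\cite{Tot04} and Gross \cite{Gro17}. For fpqc stacks it is
\cite[Corollary 2.9]{Ton20}, which uses frame bundles and a classification of
``pseudo-affine'' stacks. Both routes also need a theorem of Gabriel--Popescu
type, identifying quasi-coherent sheaves with left exact functors on $\cC$
compatibly with the monoidal structures
(\cite{Ton14}, \cite[\S3.1]{Bha16}, \cite[\S3]{Sch15}). Tonini uses it to turn
a fiber functor into a sheaf of algebras, and applies his classification to
its spectrum. The other route uses it to extend a fiber functor to
$\QCoh(\cX)$, and then applies Tannaka duality for quasi-coherent sheaves
(\cite{Lur04}, \cite{Sch12}, \cite{Bra14}, \cite[\S4]{HR19}; see \cite{Ste23}
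for a version without the resolution property).

The proof given here needs neither preliminary step. It compares two schemes
over $\Spec A$, attached to a point $x\in\cX(A)$ and to a fiber functor
$\Gamma$ over $A$:
\[
Z(x)=\Spec A\times_{\cX}U,\qquad I(\Gamma)=\Spec A\times_{\Fib_{\cX,\cC}}U.
\]
The ring of $I(\Gamma)$ is an explicit filtered colimit. From this one formula
we read off that $I(\Gamma)$ is faithfully flat over $A$, and that $Z(x)$ is
open and fiberwise dense in $I(x^*)$. The first fact says that $\Gamma$ comes
locally from a point. By the second, an isomorphism $x^*\simeq y^*$ places
$Z(x)$ and $Z(y)$ in the same scheme as fiberwise dense open subsets. Their
intersection covers $\Spec A$, and over it the isomorphism comes from $\cX$.
The affineness of the diagonal is obtained as a corollary.

Several ingredients are borrowed. The ring of $I(\Gamma)$ is Deligne's
\cite[\S6]{Del90}. Describing a fiber functor through pointed objects goes back
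to Grothendieck \cite[V.4]{SGA1}, and pointed sheaves are also used in
\cite{Ton14}. The argument for faithful flatness adapts the one of Sch\"appi
\cite[Theorems 1.3.1, 1.3.2]{Sch12}, see also \cite{Bra14,HR19}; this is the
earlier work closest to ours. Intersecting two dense open subsets is the
classical way to see that an algebraic group has no proper dense open subgroup.
What we have not found in the literature is Lemma \ref{dense} and its use, via
this trick, to remove the two preliminary steps.

The second main result of \cite{Ton20} concerns categories $\cC$ which need not
generate. For $\cE\in\cC$ let $\cG_{\cE}$ be the vector bundle
$\Gamma\mapsto\Gamma_{\cE}$ on $\Fib_{\cX,\cC}$.

\begin{mainthm}[{\cite[Theorem 5.1, 3)]{Ton20}}]\label{B}
Let $\cX$ be a quasi-compact fibered category over $R$, and let
$\cC\subseteq\Vect(\cX)$ be a full monoidal subcategory closed under duals.
Suppose that $R$ is a $\mathbb Q$-algebra or that $\cC$ is closed under
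symmetric powers. Then $\Fib_{\cX,\cC}$ is a quasi-compact fpqc stack, its
diagonal is affine, and the bundles $\cG_{\cE}$ generate
$\QCoh(\Fib_{\cX,\cC})$.
\end{mainthm}

We include a proof which avoids pseudo-affine stacks and does not use Theorem
\ref{A}. It builds an atlas by adjoining frames and splittings, as in
\cite[\S7]{Del90} and \cite{Sch15}. The scheme of framed functors and the
filtration of the coordinate ring of $\GL_r$ are ideas from
\cite[Lemmas 5.8, 1.16]{Ton20}.

Section \ref{prelim} contains two preliminary lemmas. Theorem \ref{A} is proved
in Section \ref{recon}, and Theorem \ref{B} in Section \ref{fib}.

\section*{Notation}

Rings are $R$-algebras, and quasi-coherent sheaves on an affine scheme are
identified with modules. A subscript $S$ denotes base change to a ring $S$.
We fix an atlas $u\colon U=\Spec B\to\cX$. For a map $f\colon\cE\to\cF$ in
$\QCoh(\cX)$ and $e\in u^*\cE$ we write $f(e)$ for $(u^*f)(e)$.

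A quasi-coherent sheaf on a fibered category is a family of modules, one for
each object, compatible with base change. Colimits and right exactness are
computed objectwise. We use fpqc descent of modules freely. It shows that
$\QCoh(\cX)$ is abelian, that $u^*$ is exact and faithful, that $\Vect(\cX)$ is
essentially small, and that $\Fib_{\cX,\cC}$ is an fpqc stack. Besides descent
we use three standard facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} A monoidal transformation of tensor functors between
categories with duals is invertible \cite[Proposition 1.13]{DM82}. In
particular $\Fib_{\cX,\cC}$ is fibered in groupoids.
\item\label{F2} Direct image along a quasi-compact and quasi-separated map of
schemes commutes with flat base change \cite[Tag 02KH]{SP}. Hence, if $\cX$ has
quasi-affine diagonal and $x\in\cX(A)$, the $B$-module
$\Hl^0(\Spec A\times_{\cX}U,\cO)$ descends to a sheaf $x_*\cO\in\QCoh(\cX)$,
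and $\Hom(\cE,x_*\cO)=\Hom_A(x^*\cE,A)$.
\item\label{F3} If $Z$ is a quasi-affine scheme, then
$Z\to\Spec\Hl^0(Z,\cO)$ is an open immersion \cite[5.1.2]{EGA}.
\end{enumerate}

Tensor functors and their transformations extend canonically to finite direct
sums, so adding these sums to $\cC$ does not change $\Fib_{\cX,\cC}$. It also
preserves the hypotheses of both theorems, because
$\Sym(\cE\oplus\cE')=\Sym\cE\otimes\Sym\cE'$. From now on $\cC$ is small and
closed under finite direct sums, and we write $\Fib=\Fib_{\cX,\cC}$ and $x^*$
for $x^*|_{\cC}$.

\section{Preliminaries}\label{prelim}

\subsection{Isomorphisms of fiber functors}

Given $\Gamma\in\Fib(A)$ and $\Delta\in\Fib(A')$, let $L(\Gamma,\Delta)$ be the
quotient of the $A\otimes_RA'$-module
$\bigoplus_{\cE\in\cC}\Gamma_{\cE}^\vee\otimes_R\Delta_{\cE}$ by the relations
\begin{equation}\label{rel}
[\lambda\circ\Gamma_f,\,e]=[\lambda,\,\Delta_f(e)]\qquad
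\text{for }f\colon\cE'\to\cE,\ \lambda\in\Gamma_{\cE}^\vee,\ e\in\Delta_{\cE'}.
\end{equation}
Here $[\lambda,e]$ is the class of $\lambda\otimes e$.

\begin{lem}[Deligne]\label{isom}
The product $[\lambda,e][\lambda',e']=[\lambda\otimes\lambda',e\otimes e']$
makes $L(\Gamma,\Delta)$ a commutative $A\otimes_RA'$-algebra, and
\[
\Spec A\times_{\Fib}\Spec A'=\Spec L(\Gamma,\Delta).
\]
The function $[\lambda,e]$ takes the value $\lambda(\theta(e))$ at an
isomorphism $\theta\colon\Delta_S\to\Gamma_S$. In particular $\Fib$ has affine
diagonal.
\end{lem}

\begin{proof}
Multiplying the relation for $f$ by a symbol gives a relation for
$f\otimes\mathrm{id}$, so the product is well defined. The relations for the
associativity, symmetry and unit constraints of $\cC$ show that it is
associative and commutative, with unit $[1,1]$.

Let $S$ be an $A\otimes_RA'$-algebra. As $\Gamma_{\cE}$ is finite projective,
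the formula $\lambda\otimes e\mapsto\lambda(\theta_{\cE}(e))$ identifies
$S$-linear maps $\theta_{\cE}\colon(\Delta_{\cE})_S\to(\Gamma_{\cE})_S$ with
$A\otimes_RA'$-linear maps $\Gamma_{\cE}^\vee\otimes_R\Delta_{\cE}\to S$. The
family $\theta$ is natural exactly when these maps respect \eqref{rel}. It is
then monoidal exactly when $L(\Gamma,\Delta)\to S$ preserves products and the
unit, and in this case it is invertible by \ref{F1}.
\end{proof}

\subsection{Pointed vector bundles}

Let $J$ be the category of pairs $(\cE,e)$ with $\cE\in\cC$ and $e\in u^*\cE$.
An arrow $(\cE',e')\to(\cE,e)$ is a map $f\colon\cE'\to\cE$ with $f(e')=e$.

\begin{lem}\label{pointed}
Assume that $\cC$ generates $\QCoh(\cX)$. Then $J^{\mathrm{op}}$ is filtered,
and the following maps are isomorphisms:
\begin{enumerate}
\item $\colim_{(\cE,e)}\Hom(\cE,\cF)\to u^*\cF$, $f\mapsto f(e)$, for
$\cF\in\QCoh(\cX)$;
\item $\colim_{(\cE,e)}\Gamma_{\cE}^\vee\to L(\Gamma,u^*)$,
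$\lambda\mapsto[\lambda,e]$, for $\Gamma\in\Fib(A)$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose an epimorphism $\bigoplus_i\cE_i\to\cF$ with $\cE_i\in\cC$. An element of
$u^*\cF$ lifts to $\bigoplus_iu^*\cE_i$, hence to a finite subsum. So it has
the form $f(e)$ with $(\cE,e)\in J$ and $f\colon\cE\to\cF$. Since $u^*$ is
exact, applying this to $\Ker f$ in place of $\cF$ gives:
\begin{equation}\label{kill}
\text{if }f(e)=0,\text{ then }fg=0\text{ for some arrow }
g\colon(\cE',e')\to(\cE,e)\text{ of }J.
\end{equation}
Direct sums give finite products in $J$. Two parallel arrows of $J$ are
equalized by applying \eqref{kill} to their difference. Thus $J^{\mathrm{op}}$
is filtered. We have seen that the map in 1) is surjective, and \eqref{kill}
says that it is injective.

The colimit in 2) is presented by symbols $\langle\lambda,e\rangle$ which are
$A$-linear in $\lambda$ and satisfy \eqref{rel}. So we only need them to be
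$R$-linear in $e$. For $r\in R$, use \eqref{rel} for the projections
$p_1,p_2\colon\cE\oplus\cE\to\cE$ and for $rp_1+p_2$:
\[
\langle\lambda,re_1+e_2\rangle
=\langle r\lambda\Gamma_{p_1}+\lambda\Gamma_{p_2},(e_1,e_2)\rangle
=r\langle\lambda,e_1\rangle+\langle\lambda,e_2\rangle.\qedhere
\]
\end{proof}

\section{Tannaka reconstruction}\label{recon}

In this section $\cX$ and $\cC$ satisfy the hypotheses of Theorem \ref{A},
which is contained in the next two statements.

\begin{thm}\label{main}
The map $\cP\colon\cX\to\Fib$ is an equivalence.
\end{thm}

\begin{cor}
The functor $\Hom(\cY,\cX)\to\Fib(\cY)$ is an equivalence for every category
$\cY$ fibered in groupoids over $R$. Moreover $\cX$ has affine diagonal.
\end{cor}

\begin{proof}
Vector bundles on $\cY$, their tensor products and right exactness are all
defined objectwise, so $\Fib(\cY)=\Hom(\cY,\Fib)$. Now use Theorem \ref{main}
and, for the diagonal, Lemma \ref{isom}.
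\end{proof}

\begin{defn}
For $x\in\cX(A)$ and $\Gamma\in\Fib(A)$ we set
\[
Z(x)=\Spec A\times_{\cX}U,\qquad
I(\Gamma)=\Spec A\times_{\Fib}U=\Spec L(\Gamma,u^*).
\]
Over an $A$-algebra $S$, a point of $Z(x)$ is a pair $(w,g)$ with $w\in U(S)$
and $g\colon uw\xrightarrow{\sim}x_S$. A point of $I(\Gamma)$ is a pair
$(w,\theta)$ with $\theta\colon(uw)^*\xrightarrow{\sim}\Gamma_S$. We define
\[
j_x\colon Z(x)\to I(x^*),\qquad(w,g)\longmapsto(w,\cP(g)).
\]
By definition $Z(x)$, $I(\Gamma)$ and $j_x$ commute with any base change in $A$.
\end{defn}

\begin{lem}\label{flat}
For every $\Gamma\in\Fib(A)$ the map $I(\Gamma)\to\Spec A$ is faithfully flat.
\end{lem}

\begin{proof}
By Lemma \ref{pointed}, $L(\Gamma,u^*)$ is a filtered colimit of projective
$A$-modules, so it is flat. Let $k$ be a residue field of $A$. The unit of
\[
L(\Gamma,u^*)\otimes_Ak=\colim_{(\cE,e)}(\Gamma_{\cE}\otimes_Ak)^\vee
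\]
is the class of $\mathrm{id}_k$ at the index $(\cO_{\cX},1)$. If it were zero,
there would be an arrow $f\colon(\cE,e)\to(\cO_{\cX},1)$ with
$\Gamma_f\otimes_Ak=0$. But $f(e)=1$, so $u^*f$ is surjective. Hence so are $f$
and $\Gamma_f\colon\Gamma_{\cE}\to A$, a contradiction. Thus no fiber of
$I(\Gamma)$ is empty.
\end{proof}

\begin{lem}\label{dense}
For every $x\in\cX(A)$ the map $j_x$ identifies $Z(x)$ with a quasi-compact
open subscheme of $I(x^*)$ which is dense in each fiber over $\Spec A$.
\end{lem}

\begin{proof}
The scheme $Z(x)$ is quasi-affine, because $Z(x)\to\Spec A\times_RU$ is a base
change of the diagonal of $\cX$. Lemma \ref{pointed} and \ref{F2} give
isomorphisms
\[
L(x^*,u^*)\simeq\colim_{(\cE,e)}(x^*\cE)^\vee
\simeq\colim_{(\cE,e)}\Hom(\cE,x_*\cO)\simeq u^*x_*\cO\simeq\Hl^0(Z(x),\cO).
\]
The composite sends $[\lambda,e]$ to the function obtained by pulling $\lambda$
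and $e$ back to $Z(x)$ and pairing them, that is, to
$(w,g)\mapsto\lambda(\cP(g)(w^*e))$. By Lemma \ref{isom} this function is
$j_x^*[\lambda,e]$. So $j_x$ is the canonical map
$Z(x)\to\Spec\Hl^0(Z(x),\cO)$, which is an open immersion by \ref{F3}.

Its image is dense. Indeed, if a principal open subset $D(h)$ misses the
quasi-compact scheme $Z(x)$, then $h\in\Hl^0(Z(x),\cO)$ is nilpotent and $D(h)$
is empty. Finally, the fiber of $j_x$ over a residue field $k$ of $A$ is
$j_{x_k}$, to which the same argument applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $x,y\in\cX(A)$.

\emph{$\cP$ is faithful.} Let $\sigma,\tau\colon x\to y$ satisfy
$\cP(\sigma)=\cP(\tau)$. As $u$ is an atlas, $Z(x)$ has a point $(w,g)$ over a
faithfully flat $A$-algebra $S$. The points $(w,\sigma_Sg)$ and $(w,\tau_Sg)$ of
$Z(y)$ have the same image under the immersion $j_y$. So $\sigma_S=\tau_S$, and
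therefore $\sigma=\tau$.

\emph{$\cP$ is full.} Let $\alpha\colon x^*\to y^*$ be an arrow of the groupoid
$\Fib(A)$. Identify $I(x^*)$ with $I(y^*)$ by
$(w,\theta)\mapsto(w,\alpha\theta)$, and form in this affine scheme the
quasi-compact open subset
\[
W=Z(x)\cap Z(y).
\]
By Lemmas \ref{flat} and \ref{dense}, $W$ is flat over $A$, and each of its
fibers is the intersection of two dense open subsets of a non-empty scheme.
Hence $W\to\Spec A$ is surjective. A finite affine open cover of $W$ thus gives
a point of $W$ over a faithfully flat $A$-algebra $S$. This point consists of
$w\in U(S)$ and isomorphisms $g\colon uw\to x_S$ and $h\colon uw\to y_S$ such
that $\alpha_S\cP(g)=\cP(h)$. In other words
\[
\alpha_S=\cP(hg^{-1}).
\]
Since $\cP$ is faithful, the two pullbacks of $hg^{-1}$ to $S\otimes_AS$ agree.
So $hg^{-1}$ descends to an arrow $x\to y$, whose image is $\alpha$.

\emph{$\cP$ is essentially surjective.} Let $\Gamma\in\Fib(A)$ and
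$S=L(\Gamma,u^*)$. The universal point of $I(\Gamma)$ gives an isomorphism
$\cP(uw)\simeq\Gamma_S$, and $S$ is faithfully flat over $A$ by Lemma
\ref{flat}. As $\cP$ is fully faithful, the descent datum of $\Gamma_S$ comes
from one on $uw\in\cX(S)$. Since $\cX$ is an fpqc stack, $uw$ descends to an
object of $\cX(A)$, whose image is isomorphic to $\Gamma$.
\end{proof}

This completes the proof of Theorem \ref{A}.

\section{The stack of fiber functors}\label{fib}

In this section $\cX$ and $\cC$ satisfy the hypotheses of Theorem \ref{B}. We
already know that $\Fib$ is an fpqc stack with affine diagonal (Lemma
\ref{isom}). It remains to find an atlas and to show that the $\cG_{\cE}$
generate. Since $\cX$ is quasi-compact, the rank of each $\cE\in\cC$ is bounded
by some integer $n_{\cE}$.

\begin{lem}\label{rank}
Let $\Gamma\colon\cC\to\Vect(A)$ be a tensor functor such that $\Gamma_f$ is
surjective for every epimorphism $f\colon\cE\to\cO_{\cX}$ of sheaves with
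$\cE\in\cC$. Then $\Gamma$ is a fiber functor, and
$\rk\Gamma_{\cE}\leq n_{\cE}$ for all $\cE$.
\end{lem}

\begin{proof}
Right exactness of a complex $P''\to P'\to P\to0$ of finite projective modules
can be tested on residue fields: apply Nakayama's lemma to $P'\to P$, which
then splits, and to $P''\to\Ker(P'\to P)$. So we may assume that $A$ is a field.

For a map $\phi\colon\cE_1\to\cE_2$ in $\cC$ and $r\geq0$ consider
\[
\phi^{(r)}\colon\cE_1^{\otimes r}\otimes(\cE_2^\vee)^{\otimes r}\to\cO_{\cX},
\qquad e_1\otimes\dots\otimes e_r\otimes\lambda_1\otimes\dots\otimes\lambda_r
\longmapsto\det\bigl(\lambda_i(\phi e_j)\bigr).
\]
Its image is the ideal of $r\times r$ minors of $\phi$. It is a signed sum of
maps built from $\phi$, symmetries and evaluations, so $\Gamma$ sends it to
$(\Gamma_\phi)^{(r)}$.

Fix a test sequence, and let $\phi$ range over its maps and the identities of
its terms. Each $\phi$ has locally free cokernel, hence locally constant rank.
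As $\cX$ is quasi-compact, $1\in\Hl^0(\cX,\cO)$ is a finite sum of idempotents
on whose supports all these ranks are constant. One of them, say $\varepsilon$,
is sent to $1$ by $\Gamma$. If $\phi$ has rank $r$ on the support of
$\varepsilon$, then $\varepsilon\phi^{(r+1)}=0$, while
$(\phi^{(r)},1-\varepsilon)$ is an epimorphism onto $\cO_{\cX}$. Applying
$\Gamma$ we get $(\Gamma_\phi)^{(r+1)}=0$ and $(\Gamma_\phi)^{(r)}\neq0$, that
is, $\rk\Gamma_\phi=r$. Counting dimensions shows that $\Gamma$ keeps the
sequence exact. The test sequence $\cE\xrightarrow{\mathrm{id}}\cE\to0$ gives
the bound on the rank.
\end{proof}

A \emph{frame} of a vector bundle is a choice of basis on each of the open and
closed loci where its rank is $r$, for $r\geq0$. For $\cE\in\cC$ let
$\Fr(\cE)\to\Fib$ classify the frames of $\cG_{\cE}$. It is a $\GL_r$-torsor
over the locus of rank $r$. For an epimorphism of sheaves
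$f\colon\cE\to\cO_{\cX}$ let $T(f)\to\Fib$ classify the sections $s_f$ of
$\cG_{\cE}$ with $\cG_f(s_f)=1$. It is locally an affine space. All these maps
are affine and faithfully flat, hence so is their product over $\Fib$, which we
denote by
\[
v\colon V\to\Fib.
\]

\begin{lem}\label{atlas}
$V$ is an affine scheme. Thus $v$ is an atlas and $\Fib$ is quasi-compact.
\end{lem}

\begin{proof}
By Lemma \ref{rank}, an object of $V(A)$ is the same as a tensor functor
$\Gamma$ with $\rk\Gamma_{\cE}\leq n_{\cE}$, together with frames and elements
$s_f$. No exactness condition is needed, because the $s_f$ force it. A frame
identifies $\Gamma_{\cE}$ with the image of a unique diagonal matrix
$\mathrm{diag}(d_1,\dots,d_{n_{\cE}})$ such that $d_id_j=d_j$ for $i\leq j$: here
$d_i$ is the idempotent of the locus of rank at least $i$.

So, up to unique isomorphism, an object of $V(A)$ is a family of matrices over
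$A$. The family consists of these diagonal matrices, the matrices of all
$\Gamma_\phi$, those of the monoidal and unit constraints and their inverses,
and the vectors $s_f$. The conditions imposed on them (having the right source
and target, functoriality, $R$-linearity, the axioms of a tensor functor, and
$\Gamma_f(s_f)=1$) are polynomial equations over $R$ in the entries.
\end{proof}

Call a vector bundle on $\Fib$ \emph{good} if its dual is a quotient of some
$\cG_{\cE}$.

\begin{lem}\label{good}
The sheaf $v_*\cO_V$ is a filtered colimit of good vector bundles.
\end{lem}

\begin{proof}
Since $\cG$ is a tensor functor, each $\cH=\cG_{\cE}$ is good, with dual
$\cG_{\cE^\vee}$. For the same reason good bundles are closed under finite
direct sums and tensor products. They are also closed under direct summands.
The bundle $\Lambda^r\cH$ is good, because its dual is a quotient of
$(\cH^\vee)^{\otimes r}$. So is $\Sym^m\cH$. Over $\mathbb Q$ it is a summand of
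$\cH^{\otimes m}$. Otherwise it is $\cG_{\Sym^m\cE}$, as one sees by applying
$\cG$ to the test sequence
\[
\bigoplus_{\sigma\in S_m}\cE^{\otimes m}\xrightarrow{(1-\sigma)_\sigma}
\cE^{\otimes m}\to\Sym^m\cE\to0.
\]

View $\cG_f$ as a section of $\cH^\vee$. The algebra of $T(f)$ is
$\Sym(\cH^\vee)/(\cG_f-1)=\colim_m\Sym^m(\cH^\vee)$, with transition maps given
by multiplication by $\cG_f$.

Let $\varepsilon_r$ be the idempotent of the locus where $\cH$ has rank $r$.
Over this locus $\Fr(\cE)$ is the open part of
$\Spec\Sym((\cH^\vee)^{\oplus r})$ where the determinant, a section of
$\Sym^r((\cH^\vee)^{\oplus r})\otimes\Lambda^r\cH$, is invertible. So the algebra
of $\Fr(\cE)$ is
\[
\colim_m\ \bigoplus_{r\leq n_{\cE}}\varepsilon_r
\Bigl(\Sym^{\leq(r+1)m}\bigl((\cH^\vee)^{\oplus r}\bigr)
\otimes(\Lambda^r\cH)^{\otimes m}\Bigr),
\]
with transition maps given by multiplication by the determinant. Locally this
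just says that every function on $\GL_r$ can be written, for large $m$, as
$p/\det^m$ with $p$ a polynomial of degree at most $(r+1)m$.

In both systems all terms are good, and the term $m=0$ is $\cO$, mapping by the
unit. The tensor product $v_*\cO_V$ of all these algebras is therefore the
colimit, over finitely supported families of indices $m$, of finite tensor
products of good bundles.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Lemmas \ref{isom} and \ref{atlas} only generation is left. Write
$v_*\cO_V=\colim_i\cA_i$ as in Lemma \ref{good}, and let $\cF\in\QCoh(\Fib)$.
The functor $\Hl^0(\Fib,-)$ commutes with filtered colimits, being the
equalizer of sections over the affine schemes $V$ and $V\times_{\Fib}V$. As $v$
is affine, we get
\[
v^*\cF=\Hl^0(\Fib,\cF\otimes v_*\cO_V)=\colim_i\Hom(\cA_i^\vee,\cF).
\]
By naturality in $\cF$, the element of $v^*\cF$ given by
$\phi\colon\cA_i^\vee\to\cF$ lies in the image of $v^*\phi$. Each $\cA_i^\vee$ is
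a quotient of some $\cG_{\cE}$. Hence the sum of all maps $\cG_{\cE}\to\cF$ is
surjective after pullback along $v$, and so it is surjective.
\end{proof}

\end{document}
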